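\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\YM}{\mathrm{YM}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hol}{hol}
\numberwithin{equation}{section}

\begin{document}

\title[Random vector bundles over matrix algebras]{Random Vector Bundles over Matrix Algebras \\ and the Yang--Mills Measure on the Sphere}
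\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Physicists approximate the two-sphere by matrix algebras in order to
replace functional integrals by finite-dimensional ones. We prove that
for gauge theory this gives the right answer. In the model of Steinacker
and Szabo a gauge field is a projection over a matrix algebra. We show
that, for every rank $n$ and every value of the coupling constant, its
Wilson loops along meridians and parallels converge in joint distribution
to those of the $U(n)$ Yang--Mills measure on the sphere. No counterterm
is needed. The size of the matrices selects the vector bundle on which
the limit lives, and when we sum over all sizes each bundle appears with
its Yang--Mills weight. The proof uses an exact description of the model
by non-colliding Brownian paths, and a conservation law that decouples
the factors in a high power of a random matrix.
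\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Rvb} Rieffel explained when a vector bundle on one metric space
deserves to be called the counterpart of a vector bundle on a nearby
one. The question came from physics, where matrix algebras serve as
approximations to the two-sphere \cite{Mad} and certain projections over
them are called monopole bundles \cite{BBVY}. The algebras, these
bundles, and the Dirac operators are now all known to converge in
suitable senses \cite{Rsph, Rvb2, Rdir}. But physicists introduced these
objects for the sake of quantum field theory. They integrate over
{\em all} gauge fields on the matrix algebra, weighted by a Yang--Mills
functional, and they expect to recover the quantum gauge theory of the
sphere, monopoles included \cite{St, SS}. Our aim here is to prove a
theorem to this effect.

Convergence of the underlying geometry does not settle the matter. The
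methods of \cite{Rvb, Rvb2} compare bundles whose twisting is under
Lipschitz control, whereas the curvature of a quantum gauge field is a
white noise. All the modes of the matrix algebra are excited, and most
of them do not multiply like functions. These modes can leave a trace in
the limit. For the quartic scalar field, a one-loop calculation of Chu,
Madore and Steinacker \cite{CMS} shows a non-local term that survives
as the matrices grow and that is absent on the ordinary sphere.

The case of line bundles shows why gauge theory can do better. The
height function on the sphere is represented by $X/N$, where $X$ is a
matrix with eigenvalues $1, 2, \dots, N$. A gauge field of charge $k$
replaces $X$ by a matrix of size $N+k$, with eigenvalues
$0 < x_1 < \dots < x_{N+k} = N$. We will find that the successive gaps
behave like independent Gaussian variables with mean $1$ and variance of
order $1/N$, conditioned on their sum. So $x_j - j$ approximates a
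Brownian bridge from $0$ to $-k$, and $e^{-2\pi i x_j}$ approximates a
Brownian loop that winds $k$ times around the unit circle. This is
just how the holonomy around a moving parallel behaves in Yang--Mills
theory on the line bundle of charge $k$. To reach other loops we need the
eigenvectors too. Transport along a meridian is given by a power,
of order $N$, of a single random matrix, and the main difficulty is
to control this power.

\begin{theorem}[Imprecise version of Theorem \ref{main}]
Fix a rank $n$, a coupling constant $g>0$ and an integer $k$, and let
$m = nN+k$. Choose a projection $P$ of rank $m+n$ in $M_2(M_m(\bC))$ at
random, with density proportional to
\[
\exp\Big(-\frac{N}{2g}\tr\big(N(P_{11}+P_{22}-1)-1\big)^2\Big).
\]
As $N \to \infty$ the Wilson loops of $P$ converge in joint distribution
to those of the Yang--Mills measure for the vector bundle over $S^2$ of
rank $n$ and charge $k$. If we also sum over $m$, the limit is the full
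$U(n)$ Yang--Mills measure.
\end{theorem}

The loops in question are made of arcs of meridians and parallels, for
an arbitrary choice of axis, much as the loops of a lattice theory follow
the coordinate directions. They may cross themselves and each other.

We now describe the closest earlier work. The model is that of
Steinacker and Szabo \cite{SS}, and it grew out of Steinacker's paper
\cite{St}. In \cite{SS} the partition function is written as a sum over
critical points, following Witten \cite{Wit}, and the partition function
of the sphere is recovered from this sum. Radial coordinates on the
Grassmannian and the Itzykson--Zuber formula, with which we begin
Section~\ref{sec4}, are also used there. So the limit of the partition
functions in our Theorem~\ref{thZ} is essentially theirs. But the
partition function sees only the eigenvalues of the curvature, and says
nothing about holonomy. We know of no earlier convergence theorem for the
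measures themselves, even for $n=1$.

The limiting measure was constructed by Sengupta \cite{Sen1, Sen2} and
L\'evy \cite{Lev1, Lev2}. Our Wilson loops follow the usual prescription
of matrix gauge theory \cite{GO, IIKK}. The gauge of Section~\ref{sec3}
is familiar from the formal calculations of Blau and Thompson \cite{BT},
and its eigenvalue part is studied rigorously in \cite{Def}. The
determinant in Section~\ref{sec4} is a shifted form of one found by
Moshe, Neuberger and Shapiro \cite{MNS}. The expansion of moments of a
unitary Brownian motion in transpositions, which we adapt in
Section~\ref{sec6}, can be found in \cite{Lev3}.

Sections~\ref{sec1} and \ref{sec2} define the two measures to be
compared. In Section~\ref{sec3} we rewrite the Yang--Mills measure in a
form suited to matrices, and in Section~\ref{sec4} we find a parallel
description of the matrix model that is exact for each $N$.
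Section~\ref{sec5} treats the eigenvalues, and shows how the monopole
bundles arise. Section~\ref{sec6} treats the eigenvectors. The main
theorem is assembled in Section~\ref{sec7}.

\tableofcontents

\section{The setting}
\label{sec1}

Throughout we fix an integer $n \ge 1$ and a real number $g>0$. For
integers $N \ge 1$ and $m>n$ we set
\[
k = m - nN, \qquad \tau = g/N .
\]
Let $\cP_m$ be the Grassmannian of projections of rank $m+n$ in
$M_2(M_m(\bC))$. We write $P_{11}, P_{12}, P_{21}, P_{22}$ for the
entries of $P \in \cP_m$. The gauge group $U(m)$ acts by conjugating all
four entries.

To see why $P$ is a gauge field, expand
$2P-1 = y_0 \otimes 1 + \sum_{a=1}^3 y_a \otimes \sigma_a$ in Pauli
matrices. The equation $P^2=P$ says that
\begin{equation}
\label{eqy}
y_0^2+y_1^2+y_2^2+y_3^2 = 1, \qquad [y_1,y_2] = i(y_0y_3+y_3y_0),
\end{equation}
together with the cyclic permutations of the second relation. If
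$y_0 = 1/N$, then the matrices $Ny_a/2$ generate a sum of $n$ copies of
the $N$-dimensional irreducible representation of $su(2)$, and $P$ is a
sum of $n$ copies of a monopole projection of \cite{BBVY}. In general
the $Ny_a/2$ play the role of covariant derivatives along the three
rotation fields. Their failure to satisfy the relations of $su(2)$ is
measured by the {\em curvature}
\[
F = Ny_0 - 1 = N(P_{11}+P_{22}-1) - 1 .
\]
Note that $\tr F = -k$.

\begin{notation}
\label{notZ}
Let $\Gamma_r = 0!\,1!\cdots(r-1)!$. Let $dP$ be the invariant measure on
$\cP_m$ of total mass
$N^{m^2-n^2}\Gamma_{m+n}\Gamma_{m-n}/\Gamma_{2m}$. We let $\bP_{N,m}$ be
the probability measure proportional to $e^{-\tr F^2/2\tau}\,dP$, and we
set
\[
Z_{N,m} = \frac{\Gamma_m}{(2\pi)^{m/2}\,\tau^{m^2/2}}
\int_{\cP_m} e^{-\tr F^2/2\tau}\, dP .
\]
\end{notation}

The normalizations matter only when different values of $m$ are
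compared, and they are the usual ones. The measure $dP$ is the Liouville
measure for $N$ times the generator of $H^2(\cP_m,\bZ)$, and the factor in
front of the integral is $(2\pi/\tau)^{m^2/2}/\mathrm{vol}\,U(m)$.

We give the sphere, with its poles removed, the cylindrical coordinates
$(z,s) \in (0,1) \times \bR/\bZ$. The round measure of total area $1$ is
then $dz\,ds$. The matrix versions of these coordinates are
\[
X = NP_{11}, \qquad U = \text{the partial isometry with } P_{21} = U|P_{21}| .
\]
For almost every $P$ the pair $(X,U)$ determines $P$, as
Section~\ref{sec4} will make clear. When $F=0$ and $n=1$ there is a
basis in which $Xe_j = je_j$ and $U$ is the shift $e_j \mapsto e_{j+1}$.
Thus $X/N$ stands for $z$ and $U$ stands for $e^{2\pi is}$. Each also
generates translations of the other: $e^{-2\pi i\sigma X}$ increases $s$
by $\sigma$, and $U^d$ increases $z$ by $d/N$. For $d<0$ we always
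interpret $U^d$ as $(U^*)^{-d}$.

A {\em shape} $\gamma$ consists of real numbers
$\eta_0,\dots,\eta_p$ and $\sigma_1,\dots,\sigma_p$ with
$\eta_0=\eta_p=0$ and $\sum\sigma_l \in \bZ$. It determines a loop
$\gamma_{z,s}$ based at $(z,s)$, whose $l$-th stage follows a meridian to
height $z+\eta_l$ and then follows a parallel through the angle
$\sigma_l$. Let $I_\gamma$ be the open interval of those $z$ for which
all of the $z+\eta_l$ lie in $(0,1)$.

\begin{definition}
\label{defW}
With $d_l = \lfloor N\eta_l \rfloor$, set
\[
H_N(\gamma) = e^{-2\pi i\sigma_p(X-d_p)}\,U^{d_p-d_{p-1}} \cdots
e^{-2\pi i\sigma_1(X-d_1)}\,U^{d_1-d_0} .
\]
For $f \in C_c(I_\gamma)$ and $\nu \in \bZ$ the corresponding {\em Wilson
loop} of $P$ is
\[
w_N(f,\nu,\gamma) = N^{-1}\tr\big(f(X/N)\,U^\nu H_N(\gamma)\big).
\]
\end{definition}

Wilson loops are gauge invariant. The scalars $d_l$ in the exponents
contribute only a constant phase, which removes the holonomy that is
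already present when $F=0$. The factor $f(X/N)U^\nu$ averages the base
point against $f(z)e^{2\pi i\nu s}$. Some such averaging is to be
expected, since a matrix algebra has no points.

\section{The Yang--Mills measure on the sphere}
\label{sec2}

A {\em standard Hermitian Brownian motion} $H$ is one for which
$dH_{ab}\,dH_{cd} = \delta_{ad}\delta_{bc}\,dt$. We write $\circ\, d$ for
Stratonovich differentials. By a Brownian motion on $U(n)$ of speed
$\sigma$ we mean a solution of
\[
b^{-1}\circ db = 2\pi i\sqrt{g\sigma}\; dH, \qquad b(0)=1 .
\]
Let $\tilde b$ be its lift to the universal covering group $\tilde G$ of
$U(n)$. For speed $1$, let $\rho_t$ be the density of $\tilde b(t)$ for a
fixed Haar measure. It is a smooth positive class function. For
$k \in \bZ$ let $c_k$ be the central element of $\tilde G$ given by a
loop in $U(n)$ whose determinant has winding number $k$. The vector
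bundle over $S^2$ with this loop as clutching function is said to have
{\em charge} $k$. For $n=1$ these are the monopole bundles.

We recall the Yang--Mills measure of \cite{Sen1, Sen2, Lev1, Lev2}, in the
radial gauge and for the loops that concern us.

\begin{definition}
\label{defYM}
Given finitely many loops $\gamma_{z,s}$, choose longitudes
$s_0<\dots<s_p=s_0+1$ that include those of all their corners, and a height
$z_*<1$ above all of the loops. Let $b_1,\dots,b_p$ be independent
Brownian motions on $U(n)$, where $b_l$ has speed $s_l-s_{l-1}$. Assign
holonomy $1$ to arcs of meridians, and holonomy $b_l(z)$ to the arc from
$(z,s_{l-1})$ to $(z,s_l)$. The holonomy $b=b_p\cdots b_1$ of a whole
parallel is a Brownian motion of speed $1$. Multiply the law of the
$b_l$'s by the density
\begin{equation}
\label{eqcap}
\rho_{1-z_*}\big(\tilde b(z_*)^{-1}c_k\big)\big/\rho_1(c_k).
\end{equation}
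The resulting joint law of the variables $\tr\hol(\gamma_{z,s})$ is the
{\em Yang--Mills measure of charge $k$}, denoted by $\YM_k$. The {\em full}
Yang--Mills measure is the mixture of the $\YM_k$'s with weights
proportional to $\rho_1(c_k)$.
\end{definition}

The law does not depend on the choices made. The variables
$\tr\hol(\gamma_{z,s})$ are continuous in probability as functions of
$(z,s)$, so we can choose them to be jointly measurable and define
\[
w(f,\nu,\gamma) = \int_{I_\gamma}\int_0^1
f(z)\,e^{2\pi i\nu s}\,\tr\hol(\gamma_{z,s})\,ds\,dz .
\]
These variables are bounded, and their joint moments are determined by
Definition~\ref{defYM}.

We will need the classical description of the eigenvalues of $b$. Let
\[
\cA = \{\theta \in \bR^n : \theta_1<\theta_2<\dots<\theta_n<\theta_1+1\},
\qquad J(\theta) = \prod_{a<b}\sin\pi(\theta_b-\theta_a),
\]
and let $e(\theta) = \exp(-2\pi i\diag\theta) \in \tilde G$. Each element
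of $\tilde G$ is conjugate to $e(\theta)$ for just one $\theta$ in the
closure of $\cA$, which we call its {\em class}. The class of $c_k$ is the
unique integer point $\kappa$ of this closure with $\sum\kappa_a=-k$. By
\cite{Dys, HW}, before the density \eqref{eqcap} is inserted the class
$\theta(z)$ of $\tilde b(z)$ lies in $\cA$ for $z>0$ and satisfies
\begin{equation}
\label{eqDyson}
d\theta_a = -\sqrt g\,d\beta_{aa}
+ \pi g\sum_{b\ne a}\cot\pi(\theta_a-\theta_b)\,dz ,
\end{equation}
with independent standard real Brownian motions $\beta_{aa}$. Its
transition density is
$e^{\epsilon t}\rho^{\cA}_t(\theta,\theta')J(\theta')/J(\theta)$. Here
$\epsilon$ is a constant, and $\rho^{\cA}_t$ is the transition density of
Brownian motion in $\bR^n$, of variance $g$ per unit time, killed on
leaving $\cA$. By Weyl's integration formula this means that, for a
constant $c$,
\begin{equation}
\label{eqrad}
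\int_{SU(n)}\rho_t\big(e(\theta)^{-1}ue(\theta')u^{-1}\big)\,du
= c\,e^{\epsilon t}\,\frac{\rho^{\cA}_t(\theta,\theta')}{J(\theta)J(\theta')} .
\end{equation}
The density \eqref{eqcap} is a function of $\theta(z_*)$ alone. We let
$\Theta_k$ be the law of the path $\theta$ once this density has been
inserted.

\section{Diagonalizing the holonomy of the parallels}
\label{sec3}

For matrices it is natural to diagonalize $X$. On the sphere this
corresponds to a gauge in which the connection is constant and diagonal
along each parallel. We now find the Yang--Mills measure in that gauge.

\begin{notation}
\label{notl}
Write each $j\in\bZ$ as $j=a+nr$ with $1\le a\le n$, and call $r=r(j)$
the {\em level} of $j$. For a path $\theta$ in $\cA$ set
$\ell_j(z) = r+\theta_a(z)$, which is strictly increasing in $j$. For
$i\ne j$ in $\bZ$ let $\beta_{ij}$ be complex Brownian motions with
$\bE|\beta_{ij}(z)|^2=z$, independent of $\theta$, and independent of each
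other apart from the relations
$\beta_{ji}=\overline{\beta_{ij}}$ and $\beta_{i+n,j+n}=\beta_{ij}$. Set
\[
d\cM_{ij} = \frac{\sqrt g\,d\beta_{ij}}{\ell_j-\ell_i},\qquad
\cM_{ii}=0, \qquad
\cD_i = \sum_{j\ne i}\frac{g}{(\ell_j-\ell_i)^2}.
\]
\end{notation}

For $s\in\bR/\bZ$ let $d\cM(s)$ be the $n\times n$ matrix with entries
$\sum_r e^{2\pi irs}\,d\cM_{a+nr,b}$. For given $\theta$ the series
converges in $L^2$ on compact subintervals of $(0,1)$. This matrix is
skew-adjoint, and $d\cM(s)\,d\cM(s) = -\cD\,dz$, where
$\cD=\diag(\cD_1,\dots,\cD_n)$. So the solution $W(z',z;s)$ of
\begin{equation}
\label{eqW}
dW = \big(d\cM(s)-\tfrac12\cD\,dz'\big)\,W = \big(\circ\, d\cM(s)\big)\,W,
\qquad W(z,z;s)=1,
\end{equation}
is unitary. For $z'<z$ we set $W(z',z;s)=W(z,z';s)^{-1}$.

\begin{proposition}
\label{propgauge}
Let $\theta$ have law $\Theta_k$. Assign holonomy $W(z',z;s)$ to the arc
from $(z,s)$ to $(z',s)$, and holonomy $e^{-2\pi i\sigma\diag\theta(z)}$
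to the arc from $(z,s)$ to $(z,s+\sigma)$. Then the traces of the
holonomies of loops have law $\YM_k$.
\end{proposition}

\begin{proof}
We write $\theta$ also for $\diag\theta$. Since \eqref{eqcap} depends only
on $\theta$, it is enough to compare the two descriptions without that
density. Fix longitudes $s_l$ as in Definition~\ref{defYM}, and a height
$\delta>0$ below all of the loops. Run the $b_l$'s up to time $\delta$,
and choose measurably a unitary $u$ with
$b(\delta)=ue^{-2\pi i\theta(\delta)}u^*$. Set
\[
W_l(\delta) = e^{-2\pi i(s_l-s_0)\theta(\delta)}\,u^*\,
\big(b_l(\delta)\cdots b_1(\delta)\big)^{-1},\qquad 0\le l\le p,
\]
so that $W_p(\delta)=W_0(\delta)$. Continue $\theta$ beyond $\delta$ by
\eqref{eqDyson}, and take all of the $\beta_{ij}$'s independent of the
past. Set $W_l(z)=W(z,\delta;s_l)W_l(\delta)$, and for $z\ge\delta$
{\em define}
\[
b_l(z) = W_l(z)^{-1}\,e^{-2\pi i(s_l-s_{l-1})\theta(z)}\,W_{l-1}(z).
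\]
This agrees with the earlier value at $z=\delta$, and $\tilde b(z)$ has
class $\theta(z)$. The $W_l$'s form a gauge transformation between the two
assignments of holonomy. So we need only show that the $b_l$'s continue as
independent Brownian motions of the right speeds.

Fix $l$, and write $s=s_{l-1}$, $\sigma=s_l-s_{l-1}$ and
$E=e^{-2\pi i\sigma\theta}$. Set
\[
dY = d\cM(s) - E^{-1}d\cM(s+\sigma)E - 2\pi i\sigma\,d\theta .
\]
Since $\theta$ and $\cM$ have no covariation, this has the same meaning in
the senses of It\^o and of Stratonovich. Then
\begin{equation}
\label{eqlog}
b_l^{-1}\circ db_l = W_{l-1}^{-1}(\circ\, dY)W_{l-1}
= W_{l-1}^{-1}\big(dY+\tfrac12[dY,d\cM(s)]\big)W_{l-1}.
\end{equation}
The martingale part of $dY_{ab}$ is
\[
2\pi i\sqrt g\,\sum_{r\in\bZ} d\beta_{a+nr,b}
\int_s^{s+\sigma}e^{2\pi irt}\,e^{2\pi i(t-s)(\theta_a-\theta_b)}\,dt ,
\]
where the term with $a=b$ and $r=0$ comes from \eqref{eqDyson}. By
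Parseval's formula this has the covariation of $2\pi i\sqrt{g\sigma}$
times a standard Hermitian Brownian motion, and the covariation between
different arcs is $0$. Neither statement is affected by the unitary
conjugations in \eqref{eqlog}.

By L\'evy's characterization it remains to check that \eqref{eqlog} has no
drift. The product $E^{-1}d\cM(s+\sigma)E\,d\cM(s)$ is diagonal, with
$a$-th entry $-g\sum\omega^{-2}e^{2\pi i\sigma\omega}\,dz$. Here
$\omega=r+\theta_a-\theta_b$, and the sum is over $(b,r)\ne(a,0)$. The
product in the other order is its adjoint. So $\frac12[dY,d\cM(s)]$ is
diagonal, with $a$-th entry
\[
ig\sum\omega^{-2}\sin(2\pi\sigma\omega)\,dz .
\]
The terms with $b=a$ cancel in pairs. For $\phi\notin\bZ$ the Fourier
series of $e^{-2\pi i\phi t}$ gives
$\sum_r e^{2\pi i(r+\phi)t}/(r+\phi)=\pi e^{i\pi\phi}/\sin\pi\phi$ in
$L^2(0,1)$. Integrating the real part from $0$ to $\sigma$, we obtain
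\[
\sum_r\frac{\sin2\pi\sigma(r+\phi)}{(r+\phi)^2} = 2\pi^2\sigma\cot\pi\phi .
\]
Thus the $a$-th entry is
$2\pi^2ig\sigma\sum_{b\ne a}\cot\pi(\theta_a-\theta_b)\,dz$. By
\eqref{eqDyson} this cancels the drift of $-2\pi i\sigma\,d\theta_a$.
\end{proof}

\section{An exact description of the matrix model}
\label{sec4}

We write $\Delta(y)=\prod_{i<j}(y_j-y_i)$. For real numbers
$x_{1-n}\le\dots\le x_m$ set
\[
x^+=(x_1,\dots,x_m),\qquad x^-=(x_{1-n},\dots,x_{m-n}).
\]
Let $S_m$ be the matrix with $S_me_j=e_{j+n}$ for $j\le m-n$ and
$S_me_j=0$ otherwise.

Suppose that $x_j=0$ for $j\le0$, that $x_j=N$ for $j>m-n$, and that
$0<x_1<\dots<x_{m-n}<N$. Then there is a projection $P(x)\in\cP_m$ with
\[
NP_{11}=\diag x^+,\quad N(1-P_{22})=\diag x^-,\quad
P_{21}=S_m(P_{11}-P_{11}^2)^{1/2}.
\]
We use the standard fact that the angles between a fixed and a random
subspace form a Jacobi ensemble \cite{Col, For}. It says that $dP$ is the
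image of the measure
\begin{equation}
\label{eqJac}
(\Gamma_n/\Gamma_m)^2\,\Delta(x_1,\dots,x_{m-n})^2
\prod_{j=1}^{m-n}\big(x_j(N-x_j)\big)^n\,dx\,du\,dv
\end{equation}
under $(x,u,v)\mapsto(u\oplus uv)P(x)(u\oplus uv)^*$, where $du$ and $dv$
are Haar probability measures on $U(m)$. The constant comes from Selberg's
integral, which gives the integral over $x$ of the polynomial in
\eqref{eqJac} as $(\Gamma_m/\Gamma_n)^2$ times the total mass of $dP$. A
gauge transformation makes $u=1$, and then
\begin{equation}
\label{eqXU}
X=\diag x^+,\qquad U=vS_m,\qquad F=\diag(x^+-1)-v(\diag x^-)v^* .
\end{equation}

It is convenient to separate the repeated eigenvalues. Given strictly
increasing $n$-tuples $\alpha$ and $\alpha'$ near $0$, set
$x_{a-n}=\alpha_a$ and $x_{m-n+a}=N+\alpha'_a$ for $1\le a\le n$. Let the
other $x_j$'s range over all values that make the whole sequence strictly
increasing. Keep the formulas \eqref{eqXU} and the weight
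$e^{-\tr F^2/2\tau}$, but replace the polynomial in \eqref{eqJac} by
\[
\Delta(x^+)\Delta(x^-)\big/\Delta(\alpha)\Delta(\alpha').
\]
We call the result the {\em split model}. The new factor is a polynomial
in all of the variables, and it reduces to the old one at
$\alpha=\alpha'=0$. So for fixed $N$ and $m$, bounded convergence shows
that the partition function and the joint law of the Wilson loops converge
to those of Section~\ref{sec1} as $\alpha,\alpha'\to0$. It therefore
suffices to prove our limit theorems for split models in which $\alpha$
and $\alpha'$ go to $0$, in an arbitrary way, as $N\to\infty$.

For strictly increasing $m$-tuples $y$ and $y'$, the
Harish-Chandra--Itzykson--Zuber formula \cite{For} reads
\begin{equation}
\label{eqHC}
\int_{U(m)} e^{-\tr(\diag y-v(\diag y')v^*)^2/2\tau}\,dv
=\Gamma_m(2\pi)^{m/2}\tau^{m^2/2}\,
\frac{\det[\varphi_\tau(y_i-y'_j)]}{\Delta(y)\Delta(y')},
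\end{equation}
where $\varphi_\tau$ is the Gaussian density of variance $\tau$. By the
{\em bridge measure} between two points we mean the law of the Brownian
bridge multiplied by the transition density. The theorem of Karlin and
McGregor \cite{KM} says that the determinant in \eqref{eqHC} is the mass,
for the product of the bridge measures from $y_j$ to $y'_j$ in time $\tau$,
of the set of paths that do not meet.

Given continuous paths $\lambda_1<\dots<\lambda_m$ on $[0,\tau]$, and an
independent standard Hermitian Brownian motion $B$ of size $m$, define a
unitary process by $V(0)=1$ and
\begin{equation}
\label{eqV}
dV=V\big(dM-\tfrac12D\,dt\big),\qquad
dM_{ij}=\frac{dB_{ij}}{\lambda_j-\lambda_i},\qquad
D_{i}=\sum_{j\ne i}\frac1{(\lambda_j-\lambda_i)^2}.
\end{equation}
Here $M_{ii}=0$ and $D=\diag(D_i)$. We write $V$ also for $V(\tau)$.

\begin{lemma}
\label{lemflow}
Let the $\lambda_j$'s be Brownian bridges from $y_j$ to $y'_j$ in time
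$\tau$, conditioned not to meet. Let $\Lambda$ be an independent, uniformly
distributed, diagonal unitary matrix. Then $V\Lambda$ has a density on
$U(m)$ proportional to the integrand in \eqref{eqHC}.
\end{lemma}

\begin{proof}
First let $\lambda$ be Dyson's Brownian motion started at $y$, that is, the
Doob transform by $\Delta$ of Brownian motion killed when two coordinates
meet. Then \eqref{eqV} is the equation for the eigenvectors:
$V(t)\diag\lambda(t)V(t)^*$ is a standard Hermitian Brownian motion started
at $\diag y$. (See \cite{Dys} and section~2 of \cite{BY}.) Condition on
$\lambda(\tau)=y'$. Weyl's integration formula gives the assertion for
almost every $y'$. Both laws depend weakly continuously on $y'$, so it holds
for every $y'$.
\end{proof}

We apply this with $y=x^+-1$ and $y'=x^-$. The Vandermonde determinants in
\eqref{eqHC} cancel those of the split model. Moreover $\lambda_{j+n}$ ends
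at $x_j$ while $\lambda_j$ starts at $x_j-1$, so the $m$ short paths can be
joined into $n$ long ones. For $1\le a\le n$ let $m_a$ be the number of
$j\in\{1,\dots,m\}$ congruent to $a$ modulo $n$. Define $\theta^N_a$ on
$[0,m_a/N]$ by
\begin{equation}
\label{equnfold}
\theta^N_a\big((r+1-t/\tau)/N\big)=\lambda_{a+nr}(t)-r,
\qquad 0\le r<m_a,\quad 0\le t\le\tau .
\end{equation}
This path is continuous, and has variance $g$ per unit time. It starts at
$\alpha_a$, and it ends at $N-m_a$ plus one of the $\alpha'_b$'s. Observe
that $N-m_a=\kappa_a$, where $\kappa$ is the class of $c_k$. The condition
that the $\lambda_j$'s do not meet becomes
\begin{equation}
\label{eqdelay}
\theta^N_a(z)<\theta^N_{a+1}(z)\ \ (a<n),\qquad
\theta^N_n(z)<\theta^N_1(z+1/N)+1 ,
\end{equation}
for $0\le z\le m_{a+1}/N$ and $0\le z\le(m_1-1)/N$ respectively. These are
the inequalities that define $\cA$, apart from a delay of $1/N$ in the last
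one.

\begin{theorem}
\label{thexact}
Let $Q_N$ be the product of the $n$ bridge measures for the paths
$\theta^N_a$, restricted to the set where \eqref{eqdelay} holds, and
divided by $\Delta(\alpha)\Delta(\alpha')$. The partition function of the
split model is $\Gamma_n^2$ times the mass of $Q_N$. Choose $\theta^N$ with
law proportional to $Q_N$, and define $\lambda$ by \eqref{equnfold} and $V$
by \eqref{eqV}. Then, up to a gauge transformation, the pair $(X,U)$ of the
split model has the law of
\[
\big(1+\diag\lambda(0),\ VS_m\big).
\]
\end{theorem}

\begin{proof}
By Notation~\ref{notZ} and \eqref{eqHC} the partition function is
\[
\frac{\Gamma_n^2}{\Delta(\alpha)\Delta(\alpha')}
\int\det[\varphi_\tau(x_i-1-x_{j-n})]\,dx ,
\]
and the law of $x$ is proportional to the integrand. Write the determinant
as a measure on paths that do not meet. For such paths the $x_j$'s are
automatically increasing, so we may integrate over all of $\bR^{m-n}$. This
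joins the short bridge measures into the long ones, and produces $Q_N$.

By Lemma~\ref{lemflow} we may take $U=V\Lambda S_m$. We can choose
recursively the entries of a diagonal unitary $\Lambda'$, depending only on
$\Lambda$, so that $\Lambda'\Lambda S_m\Lambda'^*=S_m$. Conjugation by
$\Lambda'$ fixes $X$ and carries $U$ to $(\Lambda'V\Lambda'^*)S_m$. Finally,
$\Lambda'V\Lambda'^*$ solves \eqref{eqV} for $\Lambda'B\Lambda'^*$, which is
again a standard Hermitian Brownian motion independent of $\lambda$.
\end{proof}

\section{Eigenvalues and monopole bundles}
\label{sec5}

We extend paths as constants beyond their final times, and we give
$C([0,2],\bR^n)$ the supremum norm.

\begin{proposition}
\label{propeig}
There is a constant $C_0>0$, depending only on $n$ and $g$, with the
following property. Fix $k$, let $N\to\infty$, and let
$\alpha,\alpha'\to0$. Then $Q_N$ converges weakly to
$C_0\,\rho_1(c_k)\,\Theta_k$.
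\end{proposition}

\begin{proof}
Let $R=\lfloor m/4n\rfloor$. Divide the first $nR$ indices into $R$
consecutive blocks of length $n$, and do the same with the last $nR$
indices. Define $Q'_N$ in the same way as $Q_N$, but impose
$\lambda_j<\lambda_{j+1}$ only when $j$ and $j+1$ lie in the same block.
Then $Q'_N$ is made of three pieces. On $[0,R/N]$ the path $\theta^N$ is a
Brownian motion started at $\alpha$ and killed when two coordinates meet.
The final stretches, of duration $R/N$, of the paths $\theta^N_a-\kappa_a$
form another such motion started at $\alpha'$, when they are run backwards
and listed in the order of the last block. Between these two pieces are
free bridge measures.

For $t=R/N$, the first piece divided by $\Delta(\alpha)$ is the law of the
eigenvalues of $\diag\alpha+\sqrt g\,H$ on $[0,t]$, weighted by $1/\Delta$
of the endpoint. Here $H$ is a standard Hermitian Brownian motion of size
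$n$. By \eqref{eqHC} in size $n$, its endpoint $y$ has density
\begin{equation}
\label{eqend}
\mathrm{const}\cdot t^{-n^2/2}\,\Delta(y)\int_{U(n)}
e^{-\tr(\diag\alpha-u(\diag y)u^*)^2/2gt}\,du .
\end{equation}
As $\alpha\to0$ and $t\to1/4$ the eigenvalue paths and the weights converge
almost surely, and the total masses converge by \eqref{eqend}. By
Scheff\'e's lemma the first piece converges weakly. So does the last. The
middle piece depends continuously on its endpoints and durations, and has
bounded mass. Thus $Q'_N$ converges weakly to a finite measure $Q'$ on paths
that go from $0$ to $\kappa$ in time $1$.

Now consider the inequalities that were omitted. During the first piece they
concern only the wall $\theta_n=\theta_1+1$, which does not contain $0$.
During the last piece they concern only the wall of $\cA$ that does not
contain $\kappa$. Suppose that $\theta^N\to\theta$ uniformly. If
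$\theta(z)\in\cA$ for $0<z<1$, it follows that the omitted inequalities
hold for large $N$. If $\theta$ leaves the closure of $\cA$, then
\eqref{eqdelay} fails for large $N$. The remaining paths touch a wall at a
time in $(0,1)$ without crossing it. They form a $Q'$-null set, because on
compact subintervals of $(0,1)$ the measure $Q'$ is absolutely continuous
with respect to a Wiener measure. So $Q_N$ converges weakly to the
restriction $Q$ of $Q'$ to the paths that stay in $\cA$ for $0<z<1$.

The same argument applies when there is no delay and all durations are $1$.
It shows that $Q$ is also the limit of the bridge measures of Brownian
motion killed on leaving $\cA$, divided by $\Delta(\alpha)\Delta(\alpha')$,
as the endpoints approach $0$ and $\kappa$. At each end the ratio of $J$ to
$\Delta$ tends to $\pi^{n(n-1)/2}$. Since $e(0)=1$ and $e(\kappa)=c_k$ are
central, \eqref{eqrad} shows that the density under $Q$ of the values
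$y_1,\dots,y_p$ at times $z_1<\dots<z_p$ is
\[
J(y_1)\rho_{z_1}(e(y_1))\cdot e^{\epsilon(z_p-z_1)}
\prod_{l<p}\rho^{\cA}_{z_{l+1}-z_l}(y_l,y_{l+1})\cdot
J(y_p)\rho_{1-z_p}(e(y_p)^{-1}c_k),
\]
up to a constant that depends only on $n$ and $g$. By Section~\ref{sec2}
this is, up to another such constant, $\rho_1(c_k)$ times the corresponding
density for $\Theta_k$.
\end{proof}

\begin{theorem}
\label{thZ}
As $N\to\infty$,
\[
\sum_{m>n}\big|Z_{N,m}-C_0\Gamma_n^2\,\rho_1(c_{m-nN})\big|\to0 .
\]
\end{theorem}

\begin{proof}
For fixed $k=m-nN$ the terms go to $0$ by Theorem~\ref{thexact} and
Proposition~\ref{propeig}. Also $\sum_k\rho_1(c_k)<\infty$, since this sum
is a value of the heat kernel of $U(n)$. So we only need to bound the tails
of $Z_{N,m}$.

Let $m\ge4n$ and $t=m/nN$. All of the durations in the three pieces of
$Q'_N$ lie between $t/8$ and $2t$. We have $Q_N\le Q'_N$ and
$|\kappa|^2\ge k^2/n$. Letting $\alpha,\alpha'\to0$, and integrating the two
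densities \eqref{eqend} against the Gaussian weight of the middle piece, we
obtain
\[
Z_{N,m}\le C\,t^{-n^2/2}\,e^{-ck^2/t}
\]
for positive constants depending only on $n$ and $g$. If $t\ge1/2$ this is
at most $C'e^{-ck^2/(1+|k|)}$, which is summable and independent of $N$. If
$t<1/2$ then $|k|>N/2$, and the sum of these terms is at most a power of $N$
times $e^{-cN^2/2}$. Finally, for $m<4n$ we use $\tr F^2\ge k^2/m$. The
constants in Notation~\ref{notZ} are then bounded by a power of $N$, so these
terms go to $0$ too.
\end{proof}

We remark that, for fixed $k$, comparing the couplings $g$ and $2g$ in
Theorem~\ref{thZ} gives $\bE\,e^{\tr F^2/4\tau}=O(2^{m^2/2})$. So
$\|F\|^2\le2\tau m^2$ with probability tending to $1$. By \eqref{eqy} the
matrices $y_1,y_2,y_3$ then commute, and satisfy the equation of the sphere,
up to errors of norm $O(N^{-1/2})$.

\section{Transport along the meridians}
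\label{sec6}

In this section we condition on the eigenvalues. Thus we fix $k$, and we
fix paths $\theta^N$ that satisfy \eqref{eqdelay} and converge uniformly to
a path $\theta$ with $\theta(z)\in\cA$ for $0<z<1$. By \eqref{equnfold},
\begin{equation}
\label{eqlam}
\lambda_j(t)-\ell_j(r(j)/N)\to0\qquad\text{uniformly in } j \text{ and } t .
\end{equation}
Given $\delta>0$, call $j$ {\em interior} if $\delta\le r(j)/N\le1-\delta$.
For large $N$ we have $\lambda_{j+n}-\lambda_j\ge1/2$ for all $j$, and the
gaps next to an interior index are bounded below. So there is a $c>0$,
depending on $\theta$ and $\delta$, such that
\begin{equation}
\label{eqgap}
|\lambda_i(t)-\lambda_j(t)|\ge c\,|i-j|\qquad\text{if $i$ is interior.}
\end{equation}

We place all values of $N$ on one probability space by taking, for
$1\le i<j\le m$,
\[
B_{ij}(t)=\sqrt g\,\Big(\beta_{ij}\big((r(i)+t/\tau)/N\big)
-\beta_{ij}\big(r(i)/N\big)\Big),\qquad 0\le t\le\tau .
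\]
Distinct pairs use either independent Brownian motions or non-overlapping
intervals of time. So these are the entries above the diagonal of a
standard Hermitian Brownian motion, and they determine $V$.

We view $\bC^m$ as a subspace of $\ell^2(\bZ)$, and extend matrices by zero.
Let $S$ be the unitary operator $e_j\mapsto e_{j+n}$. We identify
$\ell^2(\bZ)$ with $L^2(\bR/\bZ,\bC^n)$ by sending $e_{a+nr}$ to
$e^{2\pi irs}e_a$. Then $S$ is multiplication by $e^{2\pi is}$. We let
$W(z',z)$ be the unitary operator of multiplication by $W(z',z;s)$. With
$U=VS_m$, its matrix counterpart is the contraction
\[
T_N(r',r)=S^{-r'}\,U^{r'-r}\,S^{r}.
\]
If $r<r'$, and if $e_j$ is such that $S^re_j\in\bC^m$, then
\begin{equation}
\label{eqprod}
T_N(r',r)e_j=V_{r'}V_{r'-1}\cdots V_{r+1}e_j,
\qquad\text{where } V_l=S^{-l}VS^l .
\end{equation}
This looks like a discrete form of \eqref{eqW}. But the factors are far from
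independent, since all of them are conjugates of the same matrix. We will show
that they are nevertheless uncorrelated in the limit, even after a shift of
the noise.

Call a family $h=(h_{ij})_{i\ne j}$ of continuous functions a {\em drift} if
$h_{ji}=\overline{h_{ij}}$ and $h_{i+n,j+n}=h_{ij}$, if each $h_{ij}$ has
compact support in $(0,1)$, and if $h_{ij}=0$ when $|i-j|$ is large. Let
$\bE_h$ be the expectation for which $d\beta_{ij}$ has been given the drift
$h_{ij}\,dz$. By the Cameron--Martin theorem
$\bE_h(\,\cdot\,)=\bE(\mathcal E_h\,\cdot\,)$ for an exponential functional
$\mathcal E_h$ of the $\beta_{ij}$'s. Under $\bE_h$, equation \eqref{eqV}
takes the form
\begin{equation}
\label{eqVK}
dV=V\big(dM+K\,dt-\tfrac12D\,dt\big),\qquad
K_{ij}(t)=\frac{h_{ij}\big((r(i)+t/\tau)/N\big)}{\sqrt g\,(\lambda_j-\lambda_i)}
\quad(i<j),
\end{equation}
where $M$ has its original law and $K$ is skew-adjoint. If $\delta$ is small
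then $K$ involves only interior indices. It is a band matrix of fixed width,
and it is bounded uniformly in $N$.

\begin{keylemma}
\label{key}
Let $r<r'$ depend on $N$, with $r/N\to z$ and $r'/N\to z'$, where
$0<z\le z'<1$. Let $h$ be a drift, and set $\bar V_l=\bE_hV_l$. Then for
fixed $i$ and $j$,
\[
\bE_h\langle e_i,V_{r'}\cdots V_{r+1}e_j\rangle
-\langle e_i,\bar V_{r'}\cdots\bar V_{r+1}e_j\rangle\to0 .
\]
\end{keylemma}

\begin{proof}
Choose $\delta$ so that $(2\delta,1-2\delta)$ contains $z$, $z'$ and the
supports of the $h_{ij}$'s. Set $L=r'-r$, $j_*=j+nr$ and $i_*=i+nr'$. Then
\[
\langle e_i,V_{r'}\cdots V_{r+1}e_j\rangle
=\sum V_{y'_Ly_L}\cdots V_{y'_1y_1},
\]
where the sum is over all indices in $\{1,\dots,m\}$ that satisfy
\begin{equation}
\label{eqchain}
y_1=j_*+n,\qquad y_{l+1}=y'_l+n,\qquad y'_L=i_* .
\end{equation}
Each term is a matrix entry of $V^{\otimes L}$. By It\^o's formula,
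$\bE_hV(t)^{\otimes L}$ solves the linear differential equation with
generator
\[
\sum_l\big(K-\tfrac12D\big)^{(l)}
-\sum_{l<l'}\ \sum_{y\ne y'}(\lambda_y-\lambda_{y'})^{-2}\,
E_{yy'}^{(l)}E_{y'y}^{(l')} ,
\]
where the $E_{yy'}$'s are matrix units and superscripts indicate tensor
factors.

We expand the solution in its time-ordered series, keeping $D$ in the
exponent. The result is a sum and integral over {\em histories} of $L$
labelled particles. Particle $l$ goes from the site $y_l$ to the site $y'_l$
as $t$ runs from $\tau$ down to $0$, and \eqref{eqchain} must hold. There are
two kinds of events. In a {\em hop} one particle moves from $y$ to $y'$, with
weight $K_{y'y}\,dt$. In a {\em swap} two particles at sites $y\ne y'$ change
places, with weight $-(\lambda_y-\lambda_{y'})^{-2}dt$. Each history also
carries a factor between $0$ and $1$ that comes from $D$. The histories
without swaps add up to the second term in the lemma. So we must show that
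the others are negligible.

{\em Step 1: we may fix the number of hops.} Replace $K$ by $\zeta K$, with
$\zeta\in\bC$. The solution of \eqref{eqVK} is then $YV^0$, where $V^0$ is
the unitary solution for $\zeta=0$, and $dY=\zeta\,YV^0K(V^0)^*dt$. So its
norm is at most $e^{C|\zeta|/N}$. Since $L\le N$, both terms in the lemma are
entire functions of $\zeta$ bounded by $e^{C|\zeta|}$. By Cauchy's estimates
their $q$-th Taylor coefficients are $O(2^{-q})$, uniformly in $N$. These
coefficients collect the histories with $q$ hops. So we may fix $q$.

{\em Step 2: the hops determine which sites are occupied.} Let $\mu(y)$ be
the number of particles that start at $y$, and $\mu'(y)$ the number that end
there. Let $1_y$ be the indicator function of $\{y\}$. A swap does not change
the number of particles at any site. So if the hops go from $u_1,\dots,u_q$
to $u'_1,\dots,u'_q$, then $\mu'-\mu=\sum_l(1_{u'_l}-1_{u_l})$. On the other
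hand \eqref{eqchain} gives $\mu(y+n)=\mu'(y)+1_{j_*}(y)-1_{i_*}(y)$. We obtain
the conservation law
\begin{equation}
\label{eqcons}
\mu(y+n)-\mu(y)=1_{j_*}(y)-1_{i_*}(y)
+\sum_{l=1}^q\big(1_{u'_l}(y)-1_{u_l}(y)\big).
\end{equation}
Since $\mu$ has finite support, it is determined by \eqref{eqcons}, and
$\mu\le q+1$. Its support lies within distance $n$ of the smallest interval
containing $j_*$, $i_*$ and the ends of the hops. Thus for large $N$ only
interior sites are ever occupied, and no site ever holds more than $2q+1$
particles. Summing \eqref{eqcons} over all arguments less than $y$, we also find
that
\begin{equation}
\label{eqone}
\mu(y)+\mu(y+1)+\dots+\mu(y+n-1)\le1
\end{equation}
unless $y$ lies in the interval spanned by some hop. Hops have bounded length,
so the number of sites with $\mu>1$ is bounded independently of $N$.

{\em Step 3: we may fix the number of swaps.} By the {\em record} of a history
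we mean the list of the kinds, times and sites of its events. We count the
histories with a given record having $p$ swaps. The record determines $\mu$.
Give temporary names to the particles that start at each site. There are at
most $(2q+1)^{2p+q}$ ways to decide which particles take part in the events.
The labels are then determined once we say which particle is first and which
particle is the successor of each. By \eqref{eqchain} this amounts to choosing,
for each $y$, a bijection between two sets of size $\mu(y)$. By Step~2 the
number $\prod_y\mu(y)!$ of such choices is bounded by a constant $C_q$.

By \eqref{eqgap}, and because $\tau=g/N$, the absolute weight of one event at
interior sites $y$ and $y'$, integrated over its time, is at most
\begin{equation}
\label{eqweight}
C\,N^{-1}(y-y')^{-2}.
\end{equation}
The sum of \eqref{eqweight} over all pairs is bounded. So the histories with
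$p$ swaps have total absolute weight at most $(C'_q)^{p+1}/p!$, uniformly in
$N$. We may therefore fix $p\ge1$.

{\em Step 4: an isolated swap is impossible.} Call a record {\em sparse} if the
intervals spanned by its $p+q$ events are at distance more than $2n$ from each
other and from $i_*$ and $j_*$. For the weights \eqref{eqweight}, the events
of length more than $\sqrt N$ have mass $O(N^{-1/2})$. So do the shorter
events that come within $2n$ of a given interval of length at most $\sqrt N$.
Thus the records that are not sparse contribute $O(N^{-1/2})$.

We claim that a sparse record with $p\ge1$ belongs to no history at all.
Suppose that it does, and consider a swap at sites $y<y'$. By \eqref{eqcons}
and \eqref{eqone}, on $[y,y'+n]$ the function $\mu$ is periodic with period
$n$, and its sum over a period is at most $1$. No other event touches this
interval, so $\mu(y)$ and $\mu(y')$ are not $0$. Hence $y'\equiv y$ modulo
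$n$, and exactly one particle starts at each of $y+n,y+2n,\dots,y'$. The one
that starts at $y'$ ends at $y$, and the others do not move. None of them ends
at $i_*$, so each has a successor. By \eqref{eqchain} the successor of the one
at $y'$ is the one at $y+n$, whose successor is the one at $y+2n$, and so on
until we are back at $y'$. This is impossible, because passing to the
successor increases the label by $1$.
\end{proof}

The Key Lemma concerns only expectations. But the limit we are aiming for is
unitary, and this turns weak convergence into strong convergence. For random
contractions on $\ell^2(\bZ)$ let us write $A_N\Rightarrow A$ if
$\bE\|(A_N-A)e_j\|^2\to0$ for each $j$. By truncation, the same then holds with
$e_j$ replaced by any fixed bounded random vector. So this convergence is
preserved by products. If $A$ is unitary it is also preserved by adjoints,
since
\[
\|A_N^*e_j-A^*e_j\|^2\le2-2\,\mathrm{Re}\langle e_j,A_NA^*e_j\rangle .
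\]

\begin{theorem}
\label{thmer}
If $r/N\to z$ and $r'/N\to z'$, with $z,z'\in(0,1)$, then
\[
T_N(r',r)\Rightarrow W(z',z).
\]
\end{theorem}

\begin{proof}
The case $r=r'$ is trivial, so by passing to subsequences and adjoints we may
assume that $r<r'$. Let $h$ be a drift. The mean $\bE_hV(t)$ solves the linear
equation with generator $K-\frac12D$. So, once each interval $[0,\tau]$ is
reversed and rescaled to length $1/N$, the product
$\bar V_{r'}\cdots\bar V_{r+1}$ is the propagator for the successive generators
$gS^{-l}(K-\frac12D)S^l$. By \eqref{eqlam} and \eqref{eqgap}, each fixed matrix
entry of such a generator differs by $o(1)$, uniformly for $r<l\le r'$, from the
corresponding entry of $\cK-\frac12\cD$ at height $l/N$. Here
$\cK_{ij}=\sqrt g\,h_{ij}/(\ell_j-\ell_i)$, and $\cD$ is now the diagonal
operator with entries $\cD_i$.

Expand the propagator in powers of $K$. The $q$-th term has norm at most
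$C^q/q!$, and its value on $e_j$ involves only indices within a bounded distance
of $j$. So the matrix entries of the propagator converge to those of the
propagator of $\cK-\frac12\cD$ from $z$ to $z'$. On taking expectations in
\eqref{eqW} we see that the latter is $\bE_hW(z',z)$. With \eqref{eqprod} and
the Key Lemma this gives
\[
\bE\langle\mathcal E_he_i,\,T_N(r',r)e_j\rangle\to
\bE\langle\mathcal E_he_i,\,W(z',z)e_j\rangle .
\]
The drifts are dense in the Cameron--Martin space of the $\beta_{ij}$'s on
$[0,1]$. So $W(z',z)e_j$ lies in the closed linear span of the vectors
$\mathcal E_he_i$, for the mean-square norm. Since $T_N(r',r)$ is a contraction
and $W(z',z)$ is unitary, it follows that
$\bE\langle W(z',z)e_j,T_N(r',r)e_j\rangle\to1$, and hence that
$\bE\|T_N(r',r)e_j-W(z',z)e_j\|^2\to0$.
\end{proof}

\section{The convergence of Wilson loops}
\label{sec7}

\begin{theorem}
\label{main}
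Let $n\ge1$ and $g>0$, and let finitely many triples $(f,\nu,\gamma)$ be given,
as in Definition~$\ref{defW}$.
\begin{itemize}
\item[{\em a)}] Let $k\in\bZ$. As $N\to\infty$, the joint law of the Wilson
loops $w_N(f,\nu,\gamma)$ under $\bP_{N,nN+k}$ converges to the joint law of the
variables $w(f,\nu,\gamma)$ under $\YM_k$.
\item[{\em b)}] Choose $m>n$ with probability proportional to $Z_{N,m}$, and
then choose $P$ with law $\bP_{N,m}$. As $N\to\infty$, the joint law of $m-nN$
and the $w_N(f,\nu,\gamma)$'s converges to the joint law of the charge and the
$w(f,\nu,\gamma)$'s under the full Yang--Mills measure.
\end{itemize}
\end{theorem}

\begin{proof}
Part b) follows from part a) and Theorem~\ref{thZ}. For part a) we use the
split model, in the form given by Theorem~\ref{thexact}. By
Proposition~\ref{propeig} and Skorokhod's representation theorem we may assume
that $\theta^N\to\theta$ uniformly, almost surely, where $\theta$ has law
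$\Theta_k$. We condition on these paths, and construct $V$ from independent
$\beta_{ij}$'s as in Section~\ref{sec6}.

Suppose that $r/N\to z\in(0,1)$. The $j$-th diagonal entry of
$S^{-r}(X-r-1)S^r$ is $\lambda_{j+nr}(0)-r$, which tends to $\ell_j(z)$ by
\eqref{eqlam}. Therefore
\begin{equation}
\label{eqpar}
S^{-r}e^{-2\pi i\sigma(X-r-1)}S^r\Rightarrow\Pi(z,\sigma),
\end{equation}
where $(\Pi(z,\sigma)\psi)(s)=e^{-2\pi i\sigma\diag\theta(z)}\psi(s-\sigma)$.

Now let $z\in I_\gamma$, and set $r=\lfloor Nz\rfloor$ and $r_l=r+d_l$. Since
$\sum\sigma_l$ is an integer, we may replace each $X-d_l$ in
Definition~\ref{defW} by $X-r_l-1$. Thus
\[
S^{-r}H_N(\gamma)S^r=\prod_{l}
\Big(S^{-r_l}e^{-2\pi i\sigma_l(X-r_l-1)}S^{r_l}\Big)\,T_N(r_l,r_{l-1}),
\]
with $l$ increasing from right to left. By \eqref{eqpar} and
Theorem~\ref{thmer},
\[
S^{-r}H_N(\gamma)S^r\Rightarrow
\prod_l\Pi(z+\eta_l,\sigma_l)\,W(z+\eta_l,z+\eta_{l-1}).
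\]
The translations in $s$ add up to an integer. So the limit is multiplication by
$s\mapsto\hol(\gamma_{z,s})$, for the holonomy of Proposition~\ref{propgauge}.
Theorem~\ref{thmer} also gives
$S^{-r}U^\nu S^r=S^\nu T_N(r+\nu,r)\Rightarrow S^\nu$. Consequently
\[
\sum_{a=1}^n\big\langle e_{a+nr},\,U^\nu H_N(\gamma)e_{a+nr}\big\rangle
\to\int_0^1e^{2\pi i\nu s}\,\tr\hol(\gamma_{z,s})\,ds
\]
in mean square. Each of these diagonal entries is bounded by $1$, and
$x_j/N-r(j)/N\to0$ uniformly in $j$. We write the sum over levels in
$w_N(f,\nu,\gamma)$ as an integral over $z$, and apply bounded convergence. This
shows that $w_N(f,\nu,\gamma)\to w(f,\nu,\gamma)$ in probability, for each of
the given triples. By Proposition~\ref{propgauge} the limits have the required
joint law.
\end{proof}

Theorem~\ref{main} answers, in the setting of quantum gauge theory, the question
of which matrix data should be called the bundle of charge $k$. They are the
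projections in $\cP_{nN+k}$. No topology was put into the model, and all of the
Wilson loops are given by the same formulas for every $k$. The bundle is
selected by the size of the matrices alone.

Since $\bP_{N,m}$ is invariant under rotations, the theorem holds for every
choice of axis. We have not determined the joint limit of Wilson loops formed
with two different axes. We expect them to be loops of one and the same
Yang--Mills field. Nor have we treated the related models in which the
constraint $P^2=P$ is relaxed, so that an additional scalar field is present.

\end{document}
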